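\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{exam}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\zv}{\mathbf{z}}
\newcommand{\hv}{\mathbf{h}}
\newcommand{\vv}{\mathbf{v}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Asymmetric Space-Time Codes\\ within a Constant of the Sphere Packing Bound}
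\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A system with $n$ transmit and $m<n$ receive antennas calls for a lattice of rank $K=2mn$ in $M_n(\C)$ with non-vanishing determinant (NVD) and large normalized minimum determinant $\delta$. The densest known lattices of this kind are orders of division algebras. Their coding gain $\delta^{2/n}$ is bounded by an absolute constant, while the sphere packing bound grows linearly with $m$.

We prove that the sphere packing bound has the correct order when $n$ is large. Every Euclidean lattice of rank $K$ has an isometric copy in $M_n(\C)$ with the NVD property as soon as $n\geq 350K^{9/10}$. For $m\leq n^{1/10}$ and $n\to\infty$, the copy has coding gain within a factor $e+o(1)$ of the largest value that its Euclidean geometry permits. The optimal coding gain is therefore of order $m$, and codes from orders fall short of it by an unbounded factor. For two receive antennas, the new lattices gain more than 7 dB asymptotically over all codes from orders that lie in matrix rings of the Hamiltonian quaternions, and they can be placed in the same rings. Their determinants grow like $\|X\|^{n-o(n)}$, and with $m+1$ or more receive antennas they have the best diversity-multiplexing tradeoff among lattices of their rank.
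\end{abstract}

\section{Introduction}

The determinant criterion \cite{TSC} turns the design of space-time lattice codes into a problem in the geometry of numbers: among the lattices of a given rank and volume in $M_n(\C)$, find one whose smallest non-zero determinant is as large as possible. A receiver with $m$ antennas observes $2mn$ real numbers per codeword, so the rank of interest is $2mn$. The case $m<n$ is called asymmetric, and $m=2$ is the multiple-input double-output (MIDO) case.

Even keeping the determinants away from zero is hard. The standard method is to take an order in a division algebra, so that the determinants are non-zero algebraic integers. The design problem then becomes that of minimizing a discriminant. Vehkalahti, Hollanti and Oggier \cite{VHO} carried out this minimization for an arbitrary center and built fast-decodable asymmetric codes inside the matrix rings $M_k(\HH)$ of the Hamiltonian quaternions. They conjectured that, for four transmit antennas, a maximal order is the best MIDO lattice in such a ring.

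Behind this conjecture is a general question. How large can the coding gain of an asymmetric lattice be, and do orders come close to the optimum? In the normalization used below, an order has coding gain at most $2$, whatever the numbers of antennas. The sphere packing bound, which applies to all lattices, is proportional to $m$.

In this paper we show that the sphere packing bound is correct up to a factor $e+o(1)$ when there are many more transmit than receive antennas. In fact the Euclidean geometry of the code can be prescribed freely. Given any lattice $L\subset\R^K$ with minimum distance $1$, and any $n\geq\ell=350K^{9/10}$, we construct a linear isometry $\psi:\R^K\to M_n(\C)$ such that
\[
|\det\psi(\xv)|\ \geq\ \left(\frac{\|\xv\|^2}{en}\right)^{n/2}\bigl(2n^4\|\xv\|\bigr)^{-\ell}
\qquad\text{for all non-zero }\xv\in L.
\]
For comparison, no matrix of norm $\|\xv\|$ has determinant larger than $(\|\xv\|^2/n)^{n/2}$.

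Almost all of each codeword consists of random rectangular blocks. Such blocks are very unlikely to be nearly rank deficient, which is not true of square ones. A small arithmetic block joins them into a square matrix without losing this advantage. Division algebras are used only in that block, and their discriminants do not affect the asymptotic coding gain.

The results are asymptotic, and the constants are too large for practical numbers of antennas. In particular we do not decide the conjecture of \cite{VHO} for four antennas, although its analogue for many antennas turns out to be false. The new codes also lack the complexity savings of \cite{VHO}. We prove that the orthogonality relations behind those savings cannot coexist with determinants that grow this fast.

The channel throughout is
\begin{equation}\label{eq:channel}
Y=\vartheta HX+V,
\end{equation}
where $X\in M_n(\C)$ is the codeword and $\vartheta>0$ sets the power. The $(n_r\times n)$ matrices $H$ and $V$ have independent standard complex Gaussian entries, and only the receiver knows $H$.

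\subsection{Related work}

Division algebras were brought into space-time coding in \cite{SRS}. The normalized minimum determinant and its upper bounds were studied in \cite{LV07}, and the densest orders for the symmetric channel were found in \cite{VHLR}. For asymmetric channels, the closest earlier works are the block diagonal method of Hollanti and Lu \cite{HL} and the paper \cite{VHO}; see also \cite{BCH} for natural orders and \cite{BKK} for recent crossed product codes. Linowitz, Satriano and Vehkalahti \cite{LSV} pose the extremal problem for general matrix lattices, in its multiblock form, and bound the coding gain of orders by Odlyzko's method. Luzzi and Vehkalahti \cite{LuV} interpret the coding gain as a reduced Hermite invariant. Using class field towers, they obtain orders whose coding gain stays above a positive constant as the number of blocks grows. We know of no earlier family of square lattice codes whose coding gain tends to infinity.

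Several ingredients of our construction are classical. Inert primes serve as non-norm elements as in \cite{KR}. Liouville's inequality has been used for single-user codes in \cite{EGD} and for multiuser codes in \cite{LHVL}. The anisotropic form of Section \ref{sec:aux} is of a type due to Mordell \cite{Mor}, and computing a sum of products with bidiagonal matrices goes back to Valiant \cite{Val}. The constant $e$ also governs Fuglede--Kadison determinants of matrix-valued semicircular elements \cite{MS}, which suggested Proposition \ref{prop:sharp}.

\subsection{Organization and contributions}

Section \ref{sec:codes} defines the coding gain and recalls its value for orders. Section \ref{sec:examples} motivates the construction through three examples. The arithmetic block is built in Section \ref{sec:aux}, and the embedding theorem is proved in Section \ref{sec:embed}. Section \ref{sec:bounds} derives the bounds on the optimal coding gain and examines the limits of the theorem. Section \ref{sec:dmt} treats error probabilities, and Section \ref{sec:conc} concludes. One proof is deferred to the Appendix.

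Our contributions are the following.
\begin{itemize}
\item Every Euclidean lattice of rank $K$ is isometric to an NVD space-time lattice code in $M_n(\C)$ for all $n\geq350K^{9/10}$ (Theorem \ref{thm:main}).
\item The optimal coding gain among all lattices of rank $2mn$ is determined within a factor $e+o(1)$, in terms of Hermite's constant, for $m\leq n^{1/10}$. It is of order $m$. The same factor is attained inside $M_{n/2}(\HH)$ and among codes with cubic shaping (Theorem \ref{thm:gain} and Corollary \ref{cor:gain}).
\item The constant $e$ in the embedding theorem is best possible (Proposition \ref{prop:sharp}).
\item The orthogonality relations used for fast decoding force small determinants (Proposition \ref{prop:limits}).
\item For ranks up to $(1-o(1))2n_rn$, with $n_r$ fixed, the best diversity-multiplexing tradeoff (DMT) among lattices of a given rank is found exactly (Proposition \ref{prop:dmt}).
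\end{itemize}

\subsection{Notations}
\begin{itemize}
\item $\|\cdot\|$ is the Euclidean norm of a vector or the Frobenius norm of a matrix, $\|\cdot\|_{\rm op}$ is the operator norm, and $\|\cdot\|_1$ is the sum of the absolute values of the coordinates.
\item $X^T$ is the transpose and $X^\dagger$ the conjugate transpose. We write $P\succeq I$ when $P-I$ is positive semidefinite.
\item Linear maps and isometries are always $\R$-linear.
\item $\Nc_{E/F}$ is the field norm, and $\rd(F)=|d_F|^{1/[F:\Q]}$ is the root discriminant of a number field.
\item $\HH\subset M_2(\C)$ is the ring of matrices $\left(\begin{smallmatrix}a&-\bar b\\ b&\bar a\end{smallmatrix}\right)$, and $e$ is the base of the natural logarithm.
\end{itemize}

\section{Space-time lattice codes}\label{sec:codes}

We first fix the quantity to be optimized, and then recall what orders achieve.

\subsection{Definitions}

For a Euclidean lattice $L$ of rank $K$, let $\lambda(L)$ be the length of a shortest non-zero vector and $\vol(L)$ the volume of a fundamental domain. The Hermite invariant of $L$ is $\gamma(L)=\lambda(L)^2/\vol(L)^{2/K}$. Its maximum over all lattices of rank $K$ is Hermite's constant $\gamma_K$. The Minkowski--Hlawka and Kabatiansky--Levenshtein bounds \cite[Ch.~1]{CS} give
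\begin{equation}\label{eq:hermite}
(1-o(1))\frac{K}{2\pi e}\leq\gamma_K\leq(1.744+o(1))\frac{K}{2\pi e}.
\end{equation}

\begin{definition}
A \emph{space-time lattice code} is a lattice $\Cc\subset M_n(\C)$ of some rank $K$. Its \emph{rate} is $m=K/2n$ complex symbols per channel use. Its \emph{normalized minimum determinant} and its \emph{coding gain} are
\[
\delta(\Cc)=\frac{\inf_{0\neq X\in\Cc}|\det X|}{\vol(\Cc)^{n/K}},\qquad G(\Cc)=\delta(\Cc)^{2/n}.
\]
The code has the \emph{NVD property} if $\delta(\Cc)>0$. We write $G(n,K)$ for the supremum of $G(\Cc)$ over all codes of rank $K$ in $M_n(\C)$.
\end{definition}

The exponent $2/n$ makes $G$ the factor that multiplies the signal-to-noise ratio in the bound of \cite{TSC} on the worst pairwise error probability. Ratios of coding gains can thus be read in decibels.

The inequality of arithmetic and geometric means, applied to the squared singular values, gives
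\begin{equation}\label{eq:amgm}
|\det X|\leq\bigl(\|X\|^2/n\bigr)^{n/2}.
\end{equation}
Taking $X$ to be a shortest vector of $\Cc$, we get the \emph{sphere packing bound}
\begin{equation}\label{eq:sp}
G(\Cc)\leq\gamma(\Cc)/n\leq\gamma_K/n.
\end{equation}

\subsection{The coding gain of order codes}\label{subsec:orders}

Let $\Lambda$ be an order in a division algebra of index $\nu$ with center $F$. Placing one $(\nu\times\nu)$ block on the diagonal for each embedding of $F$, as in \cite[Sec.~V]{VHO}, gives a code $\Cc$ with $n=\nu[F:\Q]$ and $K=\nu^2[F:\Q]$. Its minimum determinant is $1$, and its squared volume is the absolute value of the $\Z$-discriminant of $\Lambda$, which is at least $|d_F|^{\nu^2}$ \cite[Sec.~VI]{VHO}. Hence
\begin{equation}\label{eq:order1}
G(\Cc)\leq1/\rd(F).
\end{equation}
The codes of this type that lie in $M_{n/2}(\HH)$ have a totally real center.

If $F$ is totally complex, one can keep a single block from each conjugate pair \cite{HL,LSV}. This halves $n$ and all squared norms, and the minimum determinant remains $1$. The resulting \emph{block diagonal code} satisfies
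\begin{equation}\label{eq:order2}
G(\Cc)\leq2/\rd(F).
\end{equation}
We call the codes of both types \emph{order codes}. They all have $G\leq2$.

If the rate is fixed and $n\to\infty$, then $[F:\Q]\to\infty$. For fields of large degree, Odlyzko's bounds \cite{Odl} give $\rd(F)>22.3$, and $\rd(F)>60.8$ when $F$ is totally real. Under the generalized Riemann hypothesis (GRH) these numbers become $44.7$ and $215.3$.

\section{From rectangular to square codewords}\label{sec:examples}

To approach \eqref{eq:sp}, we would like to start from a dense sphere packing and place it in $M_n(\C)$ so that \eqref{eq:amgm} is nearly an equality at every lattice point. The following examples show what stands in the way.

\begin{exam}
On $\HH$, the space of the Alamouti code \cite{Alam}, the inequality \eqref{eq:amgm} is an equality. So any lattice of rank $4$ can be placed in $M_2(\C)$ with no loss. This does not scale: a real subspace of $M_n(\C)$ with no non-zero singular matrix has dimension at most $2\log_2n+2$ \cite{ALP}. At the ranks we need, the real span of the code contains singular matrices, and the lattice has to stay away from them.
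\end{exam}

\begin{exam}
One may try a random linear map. If $B$ is a standard complex Gaussian $(p\times(p-r))$ matrix, then $\EE\det(B^\dagger B)^{-t}$ is finite exactly for $t<r+1$. For $(n\times n)$ codewords we must take $t<1$. A union bound over the lattice then leads to the series $\sum\|\xv\|^{-2nt}$, which converges only if $K<2nt$. The argument stops short of rate one. Rectangular matrices allow larger $t$, and hence larger ranks.
\end{exam}

\begin{exam}\label{ex:border}
For a complex row vector $\vv$ of length $r+1$ and a real number $a$,
\[
\det\begin{pmatrix}0&\vv\\ \vv^\dagger&aI_{r+1}\end{pmatrix}=-a^r\,\vv\vv^\dagger .
\]
A square determinant can therefore contain the Gram determinant of a rectangular matrix as a factor. The difficulty is the other factor. In a lattice code $a$ would be a linear form in $\xv$, and a real linear form takes values of size $O(\|\xv\|^{1-K})$ at infinitely many lattice points.
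\end{exam}

We shall replace the block $aI$ by a definite matrix that is a rational function of $\xv$. First we generalize the identity. Let $p>r\geq1$, $B\in M_{p\times(p-r)}(\C)$ and $C\in M_{p\times2r}(\C)$. If $B$ has rank $p-r$, let the $r$ columns of $Z$ be an orthonormal basis of $\ker B^\dagger$ and put
\begin{equation}\label{eq:Q}
Q(B,C)=\det(B^\dagger B)\,\det(Z^\dagger CC^\dagger Z).
\end{equation}
Otherwise put $Q(B,C)=0$. The function $Q$ does not depend on the choice of $Z$, and it is homogeneous of degree $2p$.

\begin{lemma}\label{lem:border}
Let $a\in\R$ and let $P\succeq I_{2r}$. Then
\[
\left|\det\begin{pmatrix}0&B&C\\ B^\dagger&0&0\\ C^\dagger&0&aP\end{pmatrix}\right|\geq|a|^r\,Q(B,C).
\]
\end{lemma}

\begin{IEEEproof}
Let $M$ be square, let $D$ have full column rank, and let the columns of $Z_D$ be an orthonormal basis of $\ker D^\dagger$. Then
\begin{equation}\label{eq:bordered}
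\left|\det\begin{pmatrix}M&D\\ D^\dagger&0\end{pmatrix}\right|=\det(D^\dagger D)\,\bigl|\det(Z_D^\dagger MZ_D)\bigr|.
\end{equation}
Indeed, write $D=Z'R$ with $R$ square and $(Z',Z_D)$ unitary. In this basis the matrix is block anti-triangular, with anti-diagonal blocks $R$, $Z_D^\dagger MZ_D$ and $R^\dagger$.

We may assume $Q(B,C)>0$. Exchange the last two block rows and the last two block columns, and apply \eqref{eq:bordered} with $D=\binom{B}{0}$ and $Z_D=\diag(Z,I_{2r})$. The left side of the claim becomes
\[
\det(B^\dagger B)\left|\det\begin{pmatrix}0&Z^\dagger C\\ C^\dagger Z&aP\end{pmatrix}\right|.
\]
A second application, with $M=aP$ and $D=C^\dagger Z$, turns this into $Q(B,C)\,|a|^r\det(Z_D^\dagger PZ_D)$. Finally $Z_D^\dagger PZ_D\succeq I_r$.
\end{IEEEproof}

\section{An auxiliary block from division algebras}\label{sec:aux}

In this section $L\subset\R^K$ is a lattice of rank $K$ with $\lambda(L)=1$. We construct a small matrix, linear in $\xv$, whose Schur complement will be the block $aP$ of Lemma \ref{lem:border}.

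\subsection{Two forms that are not too small on the lattice}

\begin{proposition}\label{prop:forms}
Let $q\geq3$ be a power of $3$. There are a linear map $A:\R^K\to M_q(\R)$ and real linear forms $a_{ij}$ on $\R^K$, $1\leq i,j\leq q$, with the following properties, where $f=\sum_{i=1}^q\prod_{j=1}^qa_{ij}$.
\begin{enumerate}
\item For all $\xv\in\R^K$, we have $\|A(\xv)\|_{\rm op}\leq\|\xv\|$ and $|a_{ij}(\xv)|\leq\|\xv\|$.
\item For all non-zero $\xv\in L$, both $|\det A(\xv)|$ and $|f(\xv)|$ are at least
$\|\xv\|^q\,(8K^2\|\xv\|)^{-(q+K/q)}$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
\emph{The algebra.} Put $g=\lceil K/q^2\rceil$, $\theta=2^{1/g}\in\R$ and $F=\Q(\theta)$. The prime $2$ is totally ramified in $F$. Let $\zeta$ be a primitive root of unity of order $3q$. The real field $E_0=\Q(\zeta+\zeta^{-1})$ is cyclic of degree $q$. Since $2$ is a primitive root modulo every power of $3$, it is inert in $E_0$.

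A prime above $2$ in $E=E_0F\subset\R$ has ramification index at least $g$ and residue degree at least $q$. So $[E:\Q]=gq$, there is only one such prime, and $\theta$ is a uniformizer for it. The extension $E/F$ is cyclic of degree $q$; let $\sigma$ generate its Galois group. The valuation $v:E^*\to\Z$ at this prime is invariant under $\sigma$, and therefore
\begin{equation}\label{eq:val}
v\bigl(\theta^i\Nc_{E/F}(y)\bigr)\equiv i\pmod q\qquad(y\in E^*).
\end{equation}
In particular none of $\theta,\dots,\theta^{q-1}$ is a norm. Hence the cyclic algebra
\[
\Ac=(E/F,\sigma,\theta)=E\oplus uE\oplus\cdots\oplus u^{q-1}E,\qquad yu=u\sigma(y),\quad u^q=\theta,
\]
is a division algebra \cite[\S30]{Rei}.

Choose a $\Q$-basis $\omega_1,\dots,\omega_q$ of $E_0$ among the numbers $\zeta^j+\zeta^{-j}$. The $gq^2\geq K$ elements $u^i\theta^t\omega_j$, with $0\leq i<q$ and $0\leq t<g$, form a $\Q$-basis of $\Ac$. Select $K$ of them. For $\zv\in\Z^K$, write their linear combination with coefficients $\zv$ as
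\[
y=y_1+uy_2+\cdots+u^{q-1}y_q .
\]
The $y_i\in E$ are algebraic integers, and they are not all zero if $\zv\neq0$.

\emph{The two forms.} Let $\tilde A(\zv)\in M_q(E)$ be the left regular representation of $y$. Put $\tilde a_{ij}(\zv)=\theta\sigma^j(y_i)$ for $j<i$ and $\tilde a_{ij}(\zv)=\sigma^j(y_i)$ for $j\geq i$. Then
\[
\tilde f(\zv)=\sum_{i=1}^q\prod_{j=1}^q\tilde a_{ij}(\zv)=\sum_{i=1}^q\theta^{i-1}\Nc_{E/F}(y_i).
\]
Both $\det\tilde A(\zv)$ and $\tilde f(\zv)$ are algebraic integers in $F$. Let $\zv\neq0$. The first is non-zero because it is the reduced norm of $y$. The second is non-zero because, by \eqref{eq:val}, its non-zero terms have distinct valuations.

\emph{Size of the conjugates.} Let $\iota:E\to\C$ be any embedding. Then $|\iota(\theta)|\leq2$ and $|\iota(\theta^t\omega_j)|\leq4$. The matrix of a basis element has one non-zero entry in each row and column, and under $\iota$ these entries have absolute value at most $8$. Thus
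\begin{equation}\label{eq:conj}
\|\iota(\tilde A(\zv))\|_{\rm op}\leq8\|\zv\|_1,\qquad|\iota(\tilde a_{ij}(\zv))|\leq8t_i,
\end{equation}
where $t_i$ is the sum of the absolute values of the coordinates of $\zv$ that enter $y_i$. As $\sum t_i=\|\zv\|_1$, all conjugates of $\det\tilde A(\zv)$ and of $\tilde f(\zv)$ have absolute value at most $(8\|\zv\|_1)^q$. A non-zero algebraic integer has norm at least $1$ in absolute value, and $q(g-1)<K/q$. This gives Liouville's inequality
\begin{equation}\label{eq:liou}
|\det\tilde A(\zv)|,\ |\tilde f(\zv)|\ \geq\ (8\|\zv\|_1)^{-K/q}\qquad(0\neq\zv\in\Z^K).
\end{equation}

\emph{Passing to $L$.} Extend $\tilde A$ and $\tilde a_{ij}$ linearly to $\R^K$. The bounds \eqref{eq:conj} for the inclusion $E\subset\R$ remain valid. By Banaszczyk's transference theorem \cite{Ban}, the dual of a lattice of rank $K$ and minimum distance $1$ contains linearly independent vectors $\vv_1,\dots,\vv_K$ of length at most $K$. The linear map $\zv(\xv)=(\langle\xv,\vv_i\rangle)_{i=1}^K$ is injective, sends $L$ into $\Z^K$, and satisfies $\|\zv(\xv)\|_1\leq K^2\|\xv\|$. Set
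\[
A(\xv)=\frac{\tilde A(\zv(\xv))}{8K^2},\qquad a_{ij}(\xv)=\frac{\tilde a_{ij}(\zv(\xv))}{8K^2}.
\]
The two claims follow from \eqref{eq:conj} and \eqref{eq:liou}.
\end{IEEEproof}

\subsection{A definite Schur complement}

Valiant's construction writes a sum of products as a Schur complement of a matrix with ones on its diagonal. A lattice code cannot contain non-zero constants. We use $A$ and $A^T$ alternately in their place, which changes the result only by a positive definite factor.

\begin{proposition}\label{prop:schur}
Let $d,k\geq3$ be powers of $3$, let $1\leq r\leq k/2$ be an integer, and put $s=d(d-1)k$. There are real matrices $N(\xv)$, $U(\xv)$ and $W(\xv)$ of sizes $(s\times s)$, $(2r\times s)$ and $(s\times2r)$, linear in $\xv\in\R^K$, such that
\begin{equation}\label{eq:energy}
\|N(\xv)\|^2+\|U(\xv)\|^2+\|W(\xv)\|^2\leq3s\|\xv\|^2 .
\end{equation}
Moreover, for every non-zero $\xv\in L$,
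\begin{equation}\label{eq:detN}
|\det N(\xv)|\geq\|\xv\|^s\,(8K^2\|\xv\|)^{-d^2(k+K/k)},
\end{equation}
and $-UN^{-1}W=aP$ for some $P\succeq I_{2r}$ and some real $a$ with
\begin{equation}\label{eq:a}
|a|\geq\|\xv\|\,(8K^2\|\xv\|)^{-(d+K/d)} .
\end{equation}
\end{proposition}

\begin{IEEEproof}
Apply Proposition \ref{prop:forms} twice. Take the matrix $A$ from the case $q=k$, and the forms $a_{ij}$ and $f$ from the case $q=d$. The number $d-1$ is even. For $1\leq i\leq d$ let
\[
N_i=\begin{pmatrix}
A&-a_{i2}I_k&&&\\
&A^T&-a_{i3}I_k&&\\
&&\ddots&\ddots&\\
&&&A&-a_{i,d-1}I_k\\
&&&&A^T
\end{pmatrix},
\]
with $d-1$ diagonal blocks equal to $A$ and $A^T$ in turn. Let $J$ consist of the first $2r$ columns of $I_k$, and define the block row and block column
\[
U_i=(a_{i1}J^T,0,\dots,0),\qquad W_i=(0,\dots,0,-a_{id}J^T)^T .
\]
Put $N=\diag(N_1,\dots,N_d)$ and $U=(U_1,\dots,U_d)$, and let $W$ be the column of the $W_i$.

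Together these matrices have $d(2d-1)\leq3d(d-1)$ blocks that are not identically zero, each of squared norm at most $k\|\xv\|^2$. This proves \eqref{eq:energy}. Since $\det N=(\det A)^{d(d-1)}$, Proposition \ref{prop:forms} gives \eqref{eq:detN}.

Let $0\neq\xv\in L$. By back substitution, the upper right block of $N_i^{-1}$ is
\[
a_{i2}\cdots a_{i,d-1}\bigl(A^{-1}(A^T)^{-1}\bigr)^{(d-1)/2}=a_{i2}\cdots a_{i,d-1}\,(A^TA)^{-(d-1)/2}.
\]
Summing over $i$, we get
\[
-UN^{-1}W=f(\xv)\,J^T(A^TA)^{-(d-1)/2}J .
\]
Take $a=f(\xv)/\|\xv\|^{d-1}$ and $P=\|\xv\|^{d-1}J^T(A^TA)^{-(d-1)/2}J$. Then $P\succeq I_{2r}$ because $\|A\|_{\rm op}\leq\|\xv\|$, and \eqref{eq:a} follows from the bound on $|f(\xv)|$.
\end{IEEEproof}

\begin{remark}
It matters that the two algebras have very different indices. The form $f$ loses $K/d$ in the exponent of $\|\xv\|$, and Lemma \ref{lem:border} raises it to the power $r$. The matrix $A$ loses $K/k$ and occurs about $d^2$ times. Both losses are small compared with $K$ when $d$ is much larger than $r$ and $k$ is much larger than $d^2$.
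\end{remark}

\section{Embedding Euclidean lattices into matrix rings}\label{sec:embed}

We now choose the blocks $B$ and $C$ at random and assemble the codewords.

\subsection{The random blocks}

\begin{lemma}\label{lem:random}
Let $p>r\geq1$, and let $(B,C)$ be uniformly distributed on the unit sphere of $M_{p\times(p+r)}(\C)$. For every $\varepsilon>0$,
\[
\Pr\Bigl\{Q(B,C)<\varepsilon\,p^{-r}\bigl(e(p+r)\bigr)^{-p}\Bigr\}\leq\varepsilon^r .
\]
\end{lemma}

\begin{IEEEproof}
Let $\Gamma_j$ denote a Gamma variable of shape $j$ and scale $1$. The Gram determinant of $t$ independent standard Gaussian vectors in $\C^{t'}$, $t\leq t'$, is distributed as a product $\Gamma_{t'-t+1}\cdots\Gamma_{t'}$ of independent factors \cite{Good}.

Let $\Xi=(B_0,C_0)$ have independent standard complex Gaussian entries. Given $B_0$, the matrix $Z^\dagger C_0$ is a standard Gaussian $(r\times2r)$ matrix. By \eqref{eq:Q}, the variable $Q(\Xi)$ is a product of independent Gamma variables of shapes $r+1,\dots,p$ and $r+1,\dots,2r$. For $j>r$,
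\[
\EE\,\Gamma_j^{-r}=\frac1{(j-r)\cdots(j-1)}\leq(j-r)^{-r}.
\]
Hence $\EE\,Q(\Xi)^{-r}\leq((p-r)!)^{-r}$.

We may take $(B,C)=\Xi/\|\Xi\|$, which is independent of $\|\Xi\|$. By homogeneity and Jensen's inequality,
\[
\EE\,Q(\Xi)^{-r}=\EE\|\Xi\|^{-2pr}\cdot\EE\,Q(B,C)^{-r}\geq\bigl(p(p+r)\bigr)^{-pr}\,\EE\,Q(B,C)^{-r}.
\]
Since $(p-r)!\geq p^{-r}(p/e)^p$, it follows that $\EE\,Q(B,C)^{-r}\leq\bigl(p^r(e(p+r))^p\bigr)^r$. Markov's inequality finishes the proof.
\end{IEEEproof}

\subsection{The embedding theorem}

\begin{thm}\label{thm:main}
Let $L\subset\R^K$ be a lattice of rank $K$, put $\ell=350K^{9/10}$, and let $n\geq\ell$ be an integer. There is a linear isometry $\psi:\R^K\to M_n(\C)$ such that
\begin{equation}\label{eq:main}
|\det\psi(\xv)|\ \geq\ \left(\frac{\|\xv\|^2}{en}\right)^{n/2}\left(\frac{2n^4\|\xv\|}{\lambda(L)}\right)^{-\ell}
\end{equation}
for every non-zero $\xv\in L$. In particular $\psi(L)$ has the NVD property.
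\end{thm}

\begin{IEEEproof}
By scaling we may assume $\lambda(L)=1$.

\emph{Parameters.} Put $\kappa=K^{1/10}$. Choose an integer $r\equiv n\pmod 2$ and powers $d,k$ of $3$ with
\[
\kappa\leq r\leq3\kappa,\qquad\kappa^2<d\leq3\kappa^2,\qquad6\kappa^5\leq k<18\kappa^5 .
\]
Then $d\geq3$ and $2r\leq k$, so Proposition \ref{prop:schur} applies. The number $s=d(d-1)k$ is even, and $r\leq s\leq162\kappa^9$. Define the integer $p$ by
\[
n=2p+r+s .
\]
Then $p>92\kappa^9$. Consequently $p>r$ and $2p(p+r)\geq K$. We also have $2(p+r)\leq n$ and $8K^2\leq2n^4$.

\emph{The map.} Let $\tau=1/(2n)$, and let $N,U,W$ be as in Proposition \ref{prop:schur}. By \eqref{eq:energy}, the quadratic form
\[
\|\xv\|^2-\tau^2\bigl(\|N(\xv)\|^2+\|U(\xv)\|^2+\|W(\xv)\|^2\bigr)
\]
is at least $(1-1/n)\|\xv\|^2$. Write it as $2\|S\xv\|^2$ with $S\in GL_K(\R)$. The space $M_{p\times(p+r)}(\C)$ has real dimension at least $K$. Let $\Omega$ be a uniformly random linear isometry from $\R^K$ into it, and put $(B,C)=\Omega S\xv$. Define
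\begin{equation}\label{eq:codeword}
\psi(\xv)=\begin{pmatrix}
0&B&C&0\\
B^\dagger&0&0&0\\
C^\dagger&0&0&\tau U\\
0&0&\tau W&\tau N
\end{pmatrix},
\end{equation}
with diagonal blocks of sizes $p$, $p-r$, $2r$ and $s$. The map $\psi$ is linear, and it is an isometry by the choice of $S$.

\emph{Choice of $\Omega$.} For fixed $\xv\neq0$, the matrix $(B,C)/\|S\xv\|$ is uniform on the unit sphere. By Lemma \ref{lem:random}, the inequality
\begin{equation}\label{eq:good}
Q(B,C)\geq(3\|\xv\|)^{-2K/r}\,p^{-r}\left(\frac{\|S\xv\|^2}{e(p+r)}\right)^p
\end{equation}
fails with probability at most $(3\|\xv\|)^{-2K}$. The open balls of radius $1/2$ around the points of $L$ are disjoint, so for $t\geq1$ at most $(2t+1)^K\leq(3t)^K$ lattice points have norm at most $t$. Hence
\[
\sum_{0\neq\xv\in L}(3\|\xv\|)^{-2K}\leq3^{-2K}\cdot2K\int_1^\infty(3t)^Kt^{-2K-1}\,dt=2\cdot3^{-K}<1 .
\]
We can therefore fix $\Omega$ so that \eqref{eq:good} holds for all non-zero $\xv\in L$.

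\emph{The determinant.} Let $0\neq\xv\in L$ and put $\Theta=2n^4\|\xv\|$. Take the Schur complement of $\tau N$ in \eqref{eq:codeword}. This replaces the third diagonal block by $-\tau UN^{-1}W=\tau aP$. Lemma \ref{lem:border}, together with \eqref{eq:detN} and \eqref{eq:a}, gives
\begin{align}
|\det\psi(\xv)|&\geq|\det(\tau N)|\,|\tau a|^r\,Q(B,C)\nonumber\\
&\geq(\tau\|\xv\|)^{s+r}\,\Theta^{-d^2(k+K/k)-r(d+K/d)}\,Q(B,C).\label{eq:product}
\end{align}
Since $\Theta\geq2n$, we have $\tau\|\xv\|\geq\Theta^{-1}(\|\xv\|^2/en)^{1/2}$. Next, $2(p+r)\leq n$ implies
\[
\left(\frac{\|S\xv\|^2}{e(p+r)}\right)^p\geq\left(1-\frac1n\right)^p\left(\frac{\|\xv\|^2}{en}\right)^p\geq\frac12\left(\frac{\|\xv\|^2}{en}\right)^p .
\]
As $2p^r\leq\Theta^r$, inequality \eqref{eq:good} yields $Q(B,C)\geq\Theta^{-r-2K/r}(\|\xv\|^2/en)^p$. Substituting in \eqref{eq:product}, we obtain
\[
|\det\psi(\xv)|\geq\bigl(\|\xv\|^2/en\bigr)^{n/2}\,\Theta^{-\ell'},
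\]
where
\begin{align*}
\ell'&=d^2k+\frac{d^2K}{k}+rd+\frac{rK}{d}+s+2r+\frac{2K}{r}\\
&\leq\bigl(162+\tfrac32+9+3+162+6+2\bigr)\kappa^9<\ell .
\end{align*}
This proves \eqref{eq:main}. Since $n\geq\ell$, its right side is a non-decreasing function of $\|\xv\|$, and the NVD property follows.
\end{IEEEproof}

\begin{remark}
A random $\Omega$ succeeds with probability at least $1-2\cdot3^{-K}$. We have not optimized the number $350$ or the exponent $9/10$. As they stand, the hypothesis holds for MIDO codes only when $n$ exceeds $10^{30}$.
\end{remark}

\section{Bounds and existence results for asymmetric codes}\label{sec:bounds}

We apply Theorem \ref{thm:main} to dense sphere packings, and then ask which of its features can be improved.

\subsection{The optimal coding gain}

\begin{thm}\label{thm:gain}
Let $\ell=350K^{9/10}$ and $n\geq\ell$. Every Euclidean lattice $L$ of rank $K$ is isometric to a code $\Cc\subset M_n(\C)$ with
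\begin{equation}\label{eq:gainL}
G(\Cc)\geq(2n^4)^{-2\ell/n}\,\frac{\gamma(L)}{en}.
\end{equation}
Consequently
\[
(2n^4)^{-2\ell/n}\,\frac{\gamma_K}{en}\ \leq\ G(n,K)\ \leq\ \frac{\gamma_K}{n}.
\]
If $n$ is even and $n\geq2\ell$, the lower bounds hold for codes inside $M_{n/2}(\HH)$, with $2\ell$ in place of $\ell$.
\end{thm}

\begin{IEEEproof}
The right side of \eqref{eq:main} is smallest at $\|\xv\|=\lambda(L)$, and $\vol(\psi(L))=\vol(L)$. This gives \eqref{eq:gainL}. Now choose $L$ with $\gamma(L)=\gamma_K$, and use \eqref{eq:sp} for the upper bound.

For the last claim, take $\psi$ with values in $M_{n/2}(\C)$ and replace each entry $c$ of $\psi(\xv)$ by $\diag(c,\bar c)/\sqrt2\in\HH$. The new map is an isometry into $M_{n/2}(\HH)$. Its determinant is $2^{-n/2}|\det\psi(\xv)|^2$, which satisfies \eqref{eq:main} with $2\ell$ in place of $\ell$.
\end{IEEEproof}

\begin{corollary}\label{cor:gain}
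As $n\to\infty$, uniformly for ranks $K=2mn$ with $1\leq m\leq n^{1/10}$,
\[
(1-o(1))\frac{m}{\pi e^2}\ \leq\ G(n,2mn)\ \leq\ (1.744+o(1))\frac{m}{\pi e}.
\]
For even $n$, the lower bound is attained inside $M_{n/2}(\HH)$. The best coding gain of a code of rank $K$ with an orthonormal basis lies between $(1-o(1))/(en)$ and $1/n$.
\end{corollary}

\begin{IEEEproof}
In this range $\ell=O(n^{0.99})$, so $(2n^4)^{\ell/n}\to1$. Combine Theorem \ref{thm:gain} with \eqref{eq:hermite}. For the last statement, take $L=\Z^K$ in \eqref{eq:gainL} and \eqref{eq:sp}.
\end{IEEEproof}

Order codes have $G\leq2$, so their distance from the optimum is unbounded as $m$ grows. Table \ref{tab:gain} gives a finer comparison at fixed rate, using Section \ref{subsec:orders}. For large $n$, the new codes beat all order codes when $m\geq3$. Under GRH they do so for $m=2$ as well.

\begin{table}[ht]
\caption{Coding gain at a fixed rate $m\geq1$, for all sufficiently large $n$}\label{tab:gain}
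\centering
\begin{tabular}{|l|c|c|}
\hline
Codes & Unconditionally & Under GRH\\
\hline
Order codes in $M_{n/2}(\HH)$ \cite{VHO} & $\leq0.0165$ & $\leq0.0047$\\
Order codes of type \eqref{eq:order1}, any center & $\leq0.0449$ & $\leq0.0224$\\
Block diagonal order codes \cite{HL,LSV} & $\leq0.0897$ & $\leq0.0448$\\
\hline
Theorem \ref{thm:gain}, also inside $M_{n/2}(\HH)$ & \multicolumn{2}{c|}{$\geq0.0430\,m$}\\
All lattices & \multicolumn{2}{c|}{$\leq0.205\,m$}\\
\hline
\end{tabular}
\end{table}

\begin{exam}
Consider MIDO codes inside $M_{n/2}(\HH)$. Order codes there have $G<1/60.8$ for large $n$, while Corollary \ref{cor:gain} gives $2/(\pi e^2)-o(1)$. The ratio exceeds $5.2$, which is more than 7 dB. So for large even $n$ the best MIDO lattice in $M_{n/2}(\HH)$ is not an order code, in contrast with what \cite{VHO} conjectures for $n=4$.
\end{exam}

\subsection{The constant $e$}

The factor $e$ in \eqref{eq:main} came from the determinant of a Gaussian matrix. No choice of subspace avoids it when the rate is large.

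\begin{proposition}\label{prop:sharp}
Let $2\leq n\leq K$, and let $\psi:\R^K\to M_n(\C)$ be any linear isometry. There is $\xv\in\Z^K$ with $0<\|\xv\|\leq2K$ and
\[
|\det\psi(\xv)|^{2/n}\leq\frac{(n!)^{1/n}}{n}\,e^{6(n/K)^{1/3}}\,\frac{\|\xv\|^2}{n}.
\]
\end{proposition}

\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

Let $K=2mn$ with $m\to\infty$ and $m\leq n^{1/10}$. The coefficient of $\|\xv\|^2/n$ above tends to $1/e$, and $(2n^4\|\xv\|)^{2\ell/n}\to1$ for $1\leq\|\xv\|\leq2K$. Hence Theorem \ref{thm:main} becomes false if $e$ is replaced by any smaller constant. This does not close the gap in Theorem \ref{thm:gain}, since the vector found need not be a shortest one.

\subsection{Determinant growth and fast decodability}

Fast sphere decoding rests on pairs of sublattices $\Cc_1,\Cc_2$ that remain orthogonal after multiplication by every channel matrix. This means that
\begin{equation}\label{eq:HR}
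XY^\dagger+YX^\dagger=0\qquad(X\in\Cc_1,\ Y\in\Cc_2);
\end{equation}
see \cite{BMS} for the algebraic structure of such families. The codes of \cite{VHO} with center $\Q$ contain two such sublattices of rank $n$. The next result shows that this has a cost, and also that some loss in the exponent of \eqref{eq:main} is necessary.

\begin{proposition}\label{prop:limits}
Let $\Cc\subset M_n(\C)$ have rank $K$, and suppose that $|\det X|\geq c\|X\|^{n-\eta}$ for some $c>0$ and all non-zero $X\in\Cc$.
\begin{enumerate}
\item If $K>2n$, then $\eta\geq K/2n$.
\item If $\Cc$ has two sublattices of rank $w>2\sqrt n$ that satisfy \eqref{eq:HR}, then $\eta\geq w/2$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
Let $R$ be an additive map from a lattice of rank $w>2t$ to $M_t(\C)$, with $R(X)$ invertible for $X\neq0$. By the pigeonhole principle, for every large $T$ there is a non-zero lattice point $X$ of norm $O(T)$ for which the first column of $R(X)$ has norm $O(T^{1-w/2t})$. That column is non-zero, so $\|X\|\to\infty$ with $T$. Thus
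\begin{equation}\label{eq:dirichlet}
|\det R(X)|=O\bigl(\|X\|^{t-w/2t}\bigr)
\end{equation}
along an unbounded sequence of lattice points. Taking $R(X)=X$ proves 1).

For 2), fix non-zero $X_0\in\Cc_1$ and $Y_0\in\Cc_2$. They are invertible. By \eqref{eq:HR}, for $X\in\Cc_1$ and $Y\in\Cc_2$,
\[
XX_0^{-1}Y=-XY^\dagger(X_0^\dagger)^{-1}=YX^\dagger(X_0^\dagger)^{-1}.
\]
The case $Y=Y_0$ gives $X^\dagger(X_0^\dagger)^{-1}=Y_0^{-1}XX_0^{-1}Y_0$. Hence $XX_0^{-1}$ commutes with $YY_0^{-1}$.

The complex algebras generated by $\Cc_1X_0^{-1}$ and $\Cc_2Y_0^{-1}$ therefore commute. A minimal non-zero subspace invariant under both has the form $\C^t\otimes\C^{t'}$, where each algebra acts on one factor. By symmetry assume $t\leq t'$, so that $t\leq\sqrt n$ and $w>2t$. On this subspace $XX_0^{-1}$ acts as $R(X)\otimes I_{t'}$, and so
\[
|\det X|=O\bigl(|\det R(X)|^{t'}\|X\|^{n-tt'}\bigr)\qquad(X\in\Cc_1).
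\]
With \eqref{eq:dirichlet} this gives $\eta\geq wt'/2t\geq w/2$.
\end{IEEEproof}

In the range of Corollary \ref{cor:gain} our codes have $\eta=o(n)$. No code with this property has two sublattices of rank proportional to $n$ that satisfy \eqref{eq:HR}, even if it lies in $M_{n/2}(\HH)$.

\section{Inverse determinant sums and the DMT}\label{sec:dmt}

Inequality \eqref{eq:main} controls all determinants of the code, so it also controls the union bound. We follow the approach through inverse determinant sums of \cite{VLL,VLB}. For an order code with infinitely many units such a sum diverges, since every unit contributes $1$.

At signal-to-noise ratio $\rho$ and multiplexing gain $\mu$, $0<\mu<K/2n$, we use the points of $\Cc$ of norm at most $T=\rho^{\mu n/K}$ as the codebook, and set $\vartheta=\sqrt\rho/T$ in \eqref{eq:channel}. The diversity gain is $D(\mu)$ if the average error probability is $\rho^{-D(\mu)+o(1)}$ as $\rho\to\infty$ \cite{ZT}.

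\begin{proposition}\label{prop:dmt}
Let $\Cc=\psi(L)$ be as in Theorem \ref{thm:main}, and assume $K<2n_r(n-\ell)$. Then
\[
\sum_{0\neq X\in\Cc}|\det X|^{-2n_r}<\infty,
\]
and $H\Cc$ is almost surely a lattice of rank $K$. Under maximum-likelihood decoding, and also under LLL-aided nearest plane decoding, the diversity gain is
\[
D(\mu)=nn_r\left(1-\frac{2n\mu}{K}\right).
\]
No lattice of rank $K$ in $M_n(\C)$ has a larger diversity gain under any decoder.
\end{proposition}

\begin{IEEEproof}
Implied constants in this proof may depend on the code and on $n_r$. By \eqref{eq:main}, the sum is $O(\sum\|\xv\|^{-2n_r(n-\ell)})$, which is finite. For fixed $X\neq0$ in $\Cc$, the density of $HX$ is at most $\pi^{-nn_r}|\det X|^{-2n_r}$. A union bound gives, for all $t>0$,
\[
\Pr\Bigl\{\inf_{0\neq X\in\Cc}\|HX\|\leq t\Bigr\}=O(t^{2nn_r}).
\]
So the infimum is almost surely positive, and then $H\Cc$ is a lattice of rank $K$. The nearest plane algorithm with an LLL-reduced basis \cite{Bab} returns the transmitted point whenever $\|V\|<2^{-K}\lambda(\vartheta H\Cc)$. Conditioning on $V$, its error probability is $O(\vartheta^{-2nn_r}\EE\|V\|^{2nn_r})=O(\rho^{-D(\mu)})$. The same bound then holds for maximum-likelihood decoding.

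The converse is a standard argument (cf.\ \cite{VLu}). Take any lattice of rank $K$ with basis $X_1,\dots,X_K$. Pair each codeword $X$ whose first coordinate is even with $X+X_1$, whenever this is also a codeword. As $T\to\infty$, these disjoint pairs cover a proportion of the codebook tending to $1$. If $\|H\|\leq1/\vartheta$, the noiseless received signals of a pair are at distance at most $\|X_1\|$. Any decoder then has average error probability on the pair at least a positive constant. This event has probability at least a constant times $\vartheta^{-2nn_r}=\rho^{-D(\mu)}$.
\end{IEEEproof}

For fixed $m$ and large $n$, the proposition applies to rank $2mn$ with $n_r\geq m+1$. With $n_r=m$ it applies to suitable ranks $(1-o(1))2mn$, for which Theorem \ref{thm:gain} gives the same asymptotic coding gain.

\section{Conclusions}\label{sec:conc}

When transmit antennas are plentiful, the NVD property places no restriction on the Euclidean geometry of an asymmetric code. The coding gain problem is then equivalent to the lattice sphere packing problem up to a factor $e+o(1)$, and its answer is proportional to the number of receive antennas. Order codes miss this growth, because their coding gain is tied to a discriminant.

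Three questions remain open. We do not know where $G(n,K)$ lies between the two bounds of Theorem \ref{thm:gain}. We do not know how far the range $m\leq n^{1/10}$ can be extended, or where the best exponent loss lies between $K/2n$ and $350K^{9/10}$. Finally, it would be valuable to find lattices that beat order codes for a moderate number of antennas.

\section*{Appendix}

\begin{IEEEproof}[Proof of Proposition \ref{prop:sharp}]
Put $\beta=(n/K)^{1/3}$. Since $K\leq2n^2\leq n^4$, we have $n\beta\geq1$. For $\xi\in\R^K$ define
\[
X(\xi)=\sqrt{n/K}\,\psi(\xi),\qquad\phi(\xi)=\log\det\bigl(X(\xi)X(\xi)^\dagger+\beta^2I_n\bigr).
\]
The gradient of $X\mapsto\log\det(XX^\dagger+\beta^2I)$ is $2(XX^\dagger+\beta^2I)^{-1}X$, whose singular values are at most $1/\beta$. So $\phi$ is Lipschitz with constant $(\sqrt n/\beta)\sqrt{n/K}=\sqrt{n\beta}$.

Let $\xi$ be standard Gaussian and write $X=X(\xi)$, so that $\EE\|X\|^2=n$. A $c$-Lipschitz function $\varphi$ satisfies $\log\EE e^{\varphi(\xi)}\leq\EE\varphi(\xi)+c^2/2$ \cite[Thm.~5.5]{BLM}. With $\varphi=-\phi$ this gives
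\begin{equation}\label{eq:conc}
\EE\phi(\xi)\leq-\log\EE e^{-\phi(\xi)}+n\beta/2 .
\end{equation}
Writing the inverse determinant as a Gaussian integral over row vectors $\hv\in\C^n$, we have
\[
\EE e^{-\phi(\xi)}=\pi^{-n}\int_{\C^n}e^{-\beta^2\|\hv\|^2}\,\EE e^{-\|\hv X\|^2}\,d\hv .
\]
For fixed $\hv$, the vector $\hv X$ is a centered Gaussian vector in $\R^{2n}$. Let $\Sigma$ be its covariance matrix, with trace $t(\hv)=\EE\|\hv X\|^2$. By the inequality of arithmetic and geometric means,
\[
\EE e^{-\|\hv X\|^2}=\det(I+2\Sigma)^{-1/2}\geq\bigl(1+t(\hv)/n\bigr)^{-n}.
\]
The right side is convex in $t(\hv)$, and the mean of $t(\hv)$ over a sphere centered at $0$ is $\|\hv\|^2$. By Jensen's inequality we may replace $t(\hv)$ by $\|\hv\|^2$ in the integral. Restricting to the ball $\|\hv\|^2\leq n/\beta$, of volume $\pi^n(n/\beta)^n/n!$, we get
\[
\EE e^{-\phi(\xi)}\geq\frac{(n/\beta)^n}{n!}\,e^{-n\beta}\Bigl(1+\frac1\beta\Bigr)^{-n}\geq\frac{n^n}{n!}\,e^{-2n\beta}.
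\]
With \eqref{eq:conc} this gives $\EE\phi(\xi)\leq\log(n!/n^n)+\tfrac52n\beta$.

It remains to pass to an integer point. Let $\xv$ be obtained by rounding each coordinate of $K\xi/\|\xi\|$. The rounding error has norm at most $\sqrt K/2$. So $0<\|\xv\|\leq2K$, and $\xi'=\sqrt K\xv/\|\xv\|$ is within distance $1$ of $\sqrt K\xi/\|\xi\|$. Also
\[
\EE\bigl|\|\xi\|-\sqrt K\bigr|\leq K^{-1/2}\,\EE\bigl|\|\xi\|^2-K\bigr|\leq\sqrt2 .
\]
Thus $\EE\|\xi'-\xi\|<3$, and
\[
\EE\phi(\xi')\leq\log(n!/n^n)+\tfrac52n\beta+3\sqrt{n\beta}\leq\log(n!/n^n)+6n\beta .
\]
Some value of $\xv$ makes $\phi(\xi')$ at most this bound. Finally $X(\xi')=\sqrt n\,\psi(\xv)/\|\xv\|$ and $\log|\det X(\xi')|^2\leq\phi(\xi')$, which proves the claim.
\end{IEEEproof}

\end{document}
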